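# The multiplicative Dold–Kan correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keenan and Péroux showed that Lurie's equivalence between simplicial and filtered objects is lax symmetric monoidal. We prove that, in every stable monoidal ∞-category, it identifies the homotopy theories of simplicial and filtered algebras, and also those of simplicial and filtered coalgebras. Over any $E_\infty$-ring we determine exactly the one-coloured operads for whose algebras the correspondence holds. The same method shows that classical normalization is a Quillen equivalence between simplicial and dg coassociative coalgebras, contrary to a published claim. Finally, we give explicit counterexamples showing that neither of these strict theories models $E_1$-coalgebras.

## 1. Introduction

For a stable ∞-category $\mathcal E$, write $s\mathcal E=\mathrm{Fun}(\Delta^{op},\mathcal E)$ and $\mathrm{Fil}\,\mathcal E=\mathrm{Fun}(\mathbb N,\mathcal E)$. The skeletal filtration
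$$\mathrm{sk}:s\mathcal E\longrightarrow \mathrm{Fil}\,\mathcal E$$
is an equivalence [HA, 1.2.4.1]. We denote its inverse by $\Gamma$. We call $\mathcal E$ *stable monoidal* if it has a monoidal structure that is exact in each variable. Then $s\mathcal E$ has the pointwise product $\otimes$, and $\mathrm{Fil}\,\mathcal E$ has the Day convolution $\circledast$. These products do not correspond under $\mathrm{sk}$. We ask whether they nevertheless give the same homotopy theories of algebras and coalgebras.

### Previous results

**Algebras over a ring.** Quillen [Qu] proved such comparisons in characteristic zero. Schwede and Shipley [SS] proved that simplicial rings and connective dg rings have equivalent homotopy theories. Castiglioni and Cortiñas [CC] treated cosimplicial rings. For algebras over suitably resolved operads, see [Ma, WY].

**Stable ∞-categories.** Keenan and Péroux [KP], motivated by [SS], proved that $\mathrm{sk}$ is lax symmetric monoidal. They announced an oplax structure, in forthcoming work with Lawson. They do not compare the resulting homotopy theories.

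**Coalgebras.** Soré [So1] proved a Quillen equivalence for *connected* coalgebras over a field. The paper [So2] asserts that it fails for general coassociative coalgebras. From this assertion Péroux [Pé] deduced that at least one of the two strict theories fails to model $E_1$-coalgebras.

Petersen, Roca i Lucio and Yalin [PRY1] proved that $A_\infty$-coalgebras do model $E_1$-coalgebras. The failure for strict dg coalgebras is stated in the introduction of [PRY2], but we know of no earlier proof independent of [So2]. For related negative results on *conilpotent* coalgebras, see [He, PRY2].

### New results

Call $X\to Y$ in $s\mathcal E$ a *chain equivalence* if $[Z,X_\bullet]\to[Z,Y_\bullet]$ is a weak equivalence of simplicial abelian groups for every $Z\in\mathcal E$. We use the same name for the corresponding maps of filtered objects.

The normalized complex of $[Z,X_\bullet]$ is $[Z,\Sigma^{-*}\mathrm{gr}_*\mathrm{sk}X]$ [HA, 1.2.4.3]. A bounded below complex in an additive category is contractible if every $[Z,-]$ makes it exact. So the chain equivalences are exactly the maps that induce chain homotopy equivalences of the complexes $\Sigma^{-*}\mathrm{gr}_*$ in $h\mathcal E$.

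A *class of weak equivalences* is any class $W$ that contains the chain equivalences and satisfies two-out-of-three. For spectra, examples are the isomorphisms on the $E^r$-page, for any $r\ge2$, and the equivalences on colimits.

**Theorem A.** *Let $\mathcal E$ be any stable monoidal ∞-category.*

1. *The functors $\mathrm{sk}$ and $\Gamma$ have lax monoidal structures with $\mathrm{sk}\,\Gamma\simeq\mathrm{id}$ as lax monoidal functors. There are transformations of lax monoidal functors*
$$\mathrm{id}\longrightarrow Q\longleftarrow\Gamma\,\mathrm{sk}$$
*whose components are chain equivalences.*
2. *They also have oplax monoidal structures with $\mathrm{sk}\,\Gamma\simeq\mathrm{id}$ as oplax monoidal functors. There are transformations of oplax monoidal functors*
$$\mathrm{id}\longleftarrow P\longrightarrow\Gamma\,\mathrm{sk}$$
*whose components are chain equivalences.*
3. *For every class $W$ of weak equivalences and every coloured ∞-operad $\mathcal O$ over $E_1$, the functors $\mathrm{sk}$ and $\Gamma$ induce inverse equivalences*
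$$\mathrm{Alg}_{\mathcal O}(s\mathcal E)[W^{-1}]\simeq \mathrm{Alg}_{\mathcal O}(\mathrm{Fil}\,\mathcal E)[W^{-1}],$$
$$\mathrm{Coalg}_{\mathcal O}(s\mathcal E)[W^{-1}]\simeq \mathrm{Coalg}_{\mathcal O}(\mathrm{Fil}\,\mathcal E)[W^{-1}].$$

When $\mathcal E$ is symmetric monoidal, the lax structure on $\mathrm{sk}$ is that of [KP]. No presentability is assumed. Part (3) covers algebras, modules, bimodules, enriched categories with fixed objects, and their duals. Applied to $\mathcal E^{op}$, it compares cosimplicial algebras with multiplicative towers.

For symmetric operads we obtain a complete classification.

**Theorem B.** *Let $R$ be an $E_\infty$-ring, $\mathcal O$ a one-coloured ∞-operad, and $W$ the class of $E^2$-isomorphisms. The following are equivalent.*

1. *The functor $\mathrm{sk}:\mathrm{Alg}_{\mathcal O}(s\mathrm{Mod}_R)[W^{-1}]\to\mathrm{Alg}_{\mathcal O}(\mathrm{Fil}\,\mathrm{Mod}_R)[W^{-1}]$ is an equivalence.*
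2. *This functor is essentially surjective.*
3. *For all $n$ and all $\theta\in\pi_0\mathcal O(n)$, the order of the stabilizer $\Sigma_\theta\subseteq\Sigma_n$ is invertible in $\pi_0R$.*

In particular, the correspondence holds for $E_n$-algebras with $2\le n\le\infty$ if and only if $R$ is rational. Here the operad acts levelwise on simplicial objects. It is not resolved in the simplicial direction, as it is in [Ma].

The next two theorems concern strict coalgebras. Coalgebras are coassociative, and counital unless stated otherwise. We assume neither connectedness nor conilpotence.

**Theorem C.** *Over any commutative ring $\Bbbk$, normalization $N$ and its inverse induce inverse equivalences between simplicial coalgebras and non-negatively graded dg coalgebras, localized at the quasi-isomorphisms. If $\Bbbk$ is a field, $N$ is a left Quillen equivalence. In that case it also induces an equivalence between the homotopy theories of simplicial bialgebras and non-negatively graded dg bialgebras.*

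Theorem C contradicts the main result of [So2], as it is quoted in [Pé] and [PRY1, §1.2]. We have not located the faulty step in [So2]. Our proof, in §§2–3, is elementary and gives explicit formulas.

Theorem C invalidates the argument against rectification mentioned above. Rectification fails all the same, and it fails for both models.

**Theorem D.** *Let $\Bbbk$ be a field. Let $\mathbf M$ be the category of chain complexes, of non-negatively graded chain complexes, or of simplicial vector spaces, and let $W$ be the quasi-isomorphisms. The functor*
$$\mathrm{Coalg}(\mathbf M)[W^{-1}]\longrightarrow\mathrm{Coalg}_{E_1}(\mathbf M[W^{-1}])$$
*is neither essentially surjective nor full. It misses a coalgebra with $H_0=H_2=\Bbbk$, with $H_1$ of countable dimension, and with no other homology. It also misses a map $C_*(S^1)\to C_*(\bigvee_{\mathbb N}S^1)$.*

### Method

The proof in [SS] analyses free algebras and does not dualize. We use a different observation. A lax or oplax structure on the identity functor of simplicial objects amounts to a coalgebra structure on the linearized simplices $\Delta^\bullet$. Two such coalgebras $A^\bullet$ and $B^\bullet$ are compared by the span
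$$A^\bullet\longleftarrow A^\bullet\otimes B^\bullet\longrightarrow B^\bullet .$$
This is analogous to May's comparison of two operads through their product. The middle term is the linearization of $\Delta^\bullet\times\Delta^\bullet$, which we can handle by explicit homotopies.

## 2. The functors $P$ and $Q$

Let $\mathcal C$ be an ∞-category, possibly an ordinary category, with finite limits and colimits. Let $\delta:\Delta^{op}\to\Delta^{op}\times\Delta^{op}$ be the diagonal. Define endofunctors $P=\delta^*\delta_!$ and $Q=\delta^*\delta_*$ of $s\mathcal C$. Writing $[k]^2$ for the product poset, we have
$$(PX)_m=\int^{[k]}\mathrm{Hom}([m],[k]^2)\cdot X_k,\qquad (QX)_m=\lim_{[k]\to[m]^2}X_k .$$

These Kan extensions exist. By factoring through images, the colimits restrict to finite posets of jointly surjective pairs of maps, and the limits restrict to finite posets of injective maps.

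We have $P\dashv Q$. The two projections $[k]^2\to[k]$ induce maps $p_1,p_2:PX\to X$, with mates $q_1,q_2:X\to QX$.

**Lemma 2.1.** *The maps $p_i$ and $q_i$ are simplicial homotopy equivalences of simplicial objects in $h\mathcal C$.*

*Proof.* By symmetry take $i=1$. The diagonal is a section of the first projection. So it suffices to show that $u(a,b)=(a,a)$ induces endomorphisms of $PX$ and $QX$ that are connected to the identity by simplicial homotopies.

The map $v(a,b)=(a,\min(a,b))$ is monotone and natural in $[k]$. It satisfies $v\le u$ and $v\le\mathrm{id}$. Each inequality gives a natural monotone map $H:[k]^2\times[1]\to[k]^2$.

A simplicial homotopy is a family of maps $h_\alpha$ in degree $m$, indexed by $\alpha:[m]\to[1]$, such that $\rho^*h_\alpha=h_{\alpha\rho}\rho^*$ for all simplicial operators $\rho$. On $(PX)_m$, let $h_\alpha$ be induced by the map $\sigma\mapsto H\circ(\sigma,\alpha)$ on $\mathrm{Hom}([m],[k]^2)$. On $(QX)_m$, let $h_\alpha$ be restriction along
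$$[m]^2\to[m]^2,\qquad (a,b)\mapsto H(a,b,\alpha(a)).$$
In both cases the identities follow from the naturality of $H$. ∎

## 3. Proof of Theorem C

In this section $\Gamma$ denotes the inverse of $N$ on $\Bbbk$-modules. The Alexander–Whitney map $\mathrm{AW}$ makes $N$ oplax monoidal. The shuffle map $\nabla$ makes $N$ lax monoidal, and hence makes its inverse $\Gamma$ oplax monoidal.

On normalized chains, $\mathrm{AW}\circ\nabla=\mathrm{id}$. So $N\Gamma\cong\mathrm{id}$ as oplax monoidal functors. It remains to compare $\Gamma N$ with the identity.

Let $K^\bullet$ be a cosimplicial object in simplicial coalgebras. The functor
$$F_K(X)=\int^{[k]}X_k\otimes K^k$$
is oplax monoidal. In Sweedler's notation its structure map is
$$[x\otimes y,\,z]\longmapsto\sum\,[x,z']\otimes[y,z''],$$
and its counit is induced by that of $K$. These maps are well defined because the cosimplicial operators are coalgebra maps. A map $K\to K'$ induces a transformation of oplax monoidal functors.

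Let $T$ be a $\Bbbk$-linear, colimit-preserving, oplax monoidal endofunctor of simplicial modules. The canonical isomorphism $F_{T(\Bbbk\Delta^\bullet)}\cong T$ respects the oplax structures. Indeed, if $\bar x:\Bbbk\Delta^k\to X$ and $\bar y:\Bbbk\Delta^k\to Y$ classify $x$ and $y$, then $x\otimes y$ is classified by the diagonal of $\Bbbk\Delta^k$ followed by $\bar x\otimes\bar y$.

Thus $\mathrm{id}\cong F_A$ and $\Gamma N\cong F_B$, where
$$A^\bullet=\Bbbk\Delta^\bullet,\qquad B^\bullet=\Gamma N(\Bbbk\Delta^\bullet).$$
These have the same underlying cosimplicial simplicial module and the same counit. The tensor product $A^\bullet\otimes B^\bullet$ is a cosimplicial simplicial coalgebra, and the counits give coalgebra maps from it to $A^\bullet$ and $B^\bullet$. We obtain transformations of oplax monoidal functors
$$\mathrm{id}\longleftarrow F_{A\otimes B}\longrightarrow\Gamma N .$$

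On underlying functors, $F_{A\otimes B}=P$ and the two maps are $p_1$ and $p_2$. They are weak equivalences by Lemma 2.1. Since $N$ and $\Gamma$ preserve weak equivalences, they induce inverse equivalences of the localized categories of coalgebras.

Now let $\Bbbk$ be a field. Both categories of coalgebras have combinatorial model structures whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms [GG; So1, §3]. The functor $N$ preserves colimits and both classes of maps, so it is left Quillen. It induces an equivalence of homotopy categories, so it is a Quillen equivalence.

Colimits and tensor products of coalgebras are computed on underlying objects. Hence both categories are combinatorial monoidal model categories in which every object is cofibrant. For any such category $\mathbf A$, [HA, 4.1.8.4] gives
$$\mathrm{Alg}(\mathbf A)[W^{-1}]\simeq\mathrm{Alg}(\mathbf A[W^{-1}]).$$
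The shuffle map is a map of coalgebras [EM, §17] and a quasi-isomorphism. So $N$ is lax monoidal on coalgebras and induces a monoidal equivalence of their localizations. Algebras in coalgebras are bialgebras, and the last assertion follows. ∎

**Remark 3.1 (formulas).** The module $(PX)_m$ is generated by symbols $[x;f,g]$, linear in $x\in X_k$, with $f,g:[m]\to[k]$. The relations are $[\rho^*x;f,g]=[x;\rho f,\rho g]$. In degree $m$, write the natural endomorphism of $X\otimes Y$ corresponding to $\nabla\circ\mathrm{AW}$ as $\sum c_{\beta\gamma}\,\beta^*\otimes\gamma^*$, where $\beta,\gamma:[m]\to[m]$. For a simplicial coalgebra $X$, the coproduct of $PX$ is
$$[x;f,g]\longmapsto\sum c_{\beta\gamma}\,[x';f,g\beta]\otimes[x'';f,g\gamma].$$
The coalgebra maps $PX\to X$ and $PX\to\Gamma NX$ send $[x;f,g]$ to $f^*x$ and $g^*x$, respectively.

## 4. Monoidal structures over the sphere

We enlarge the universe when necessary. We write $\mathrm{map}$ for mapping spectra and $\mathbb S$ for the sphere spectrum. Let $\mathbb S(a)$ be the filtered spectrum with $\mathrm{map}(\mathbb S(a),F)=F_a$.

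### 4.1. Two standard facts

Both facts hold in the monoidal and in the symmetric monoidal setting.

**Day convolution** [HA, §2.2.6; KP, §3]. For monoidal ∞-categories $\mathcal C$ and $\mathcal D$, the functor category $\mathrm{Fun}(\mathcal C,\mathcal D)$ underlies an ∞-operad with
$$\mathrm{Mul}(T_1,\dots,T_k;T)=\mathrm{Nat}\big(T_1X_1\otimes\cdots\otimes T_kX_k,\ T(X_1\otimes\cdots\otimes X_k)\big).$$
Its algebras are the lax monoidal functors. It satisfies the exponential law and is functorial for lax monoidal functors and their transformations.

**Multiplicative Yoneda lemma** (compare [Ni]). For small stable monoidal $\mathcal C$, the spectral Yoneda embedding $\mathcal C\to\mathrm{Fun}(\mathcal C^{op},\mathrm{Sp})$ is a fully faithful map of operads.

To see this, extend $\mathcal C\to\mathrm{Ind}\,\mathcal C$ to a colimit-preserving monoidal functor $\mathrm{Fun}(\mathcal C^{op},\mathrm{Sp})\to\mathrm{Ind}\,\mathcal C$ [HA, §4.8]. Its right adjoint is fully faithful and restricts to the Yoneda embedding. By adjunction it is also fully faithful on multimorphisms.

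### 4.2. Rigidity

Let $\mathcal V=\mathcal V_{r,s}=\mathrm{Fun}((\Delta^{op})^r\times\mathbb N^s,\mathrm{Sp})$. Give it the pointwise product in the simplicial variables and Day convolution in the others. The functor $\mathrm{colim}:\mathcal V\to\mathrm{Sp}$ is symmetric monoidal, since $\Delta^{op}$ is sifted.

Put $m=r+s$. Applying $\mathrm{sk}$ in each simplicial variable identifies $\mathcal V$ with $\mathrm{Fun}(\mathbb N^m,\mathrm{Sp})$. So $\mathcal V$ is freely generated, as a presentable stable ∞-category, by a diagram $a\mapsto G_a$ indexed by $(\mathbb N^m)^{op}$. The object $G_0$ is the unit, and the diagram $a\mapsto\mathrm{colim}\,G_a$ is constant at $\mathbb S$.

Let $\tau=\tau_{r,s}:\mathcal V\to\mathrm{Fil}\,\mathrm{Sp}$ be this identification followed by left Kan extension along the sum map $a\mapsto|a|$. Then $\tau G_a=\mathbb S(|a|)$. In particular, $\tau_{1,0}=\mathrm{sk}$ and $\tau_{0,1}=\mathrm{id}$.

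Call a colimit-preserving functor $T:\mathcal V\to\mathrm{Fil}\,\mathrm{Sp}$ *admissible* if

* $\mathrm{colim}\circ T\simeq\mathrm{colim}$, and
* $T(G_{a^1}\otimes\cdots\otimes G_{a^k})$ is constant from stage $\sum|a^i|$ on, for all $k\ge0$ and all $a^i\in\mathbb N^m$.

The product of a $p$-skeletal and a $q$-skeletal simplicial object is $(p+q)$-skeletal [KP, Theorem B]. Likewise, the convolution of filtered objects that are constant from stages $p$ and $q$ on is constant from stage $p+q$ on. Each $G_a$ is an external product of one-variable generators. It follows that every $\tau_{r,s}$ is admissible, and that $\mathrm{sk}\circ\mathrm{diag}$ is admissible on $\mathcal V_{2,0}$.

**Proposition 4.1.**

1. *The ∞-category of lax symmetric monoidal functors whose underlying functor is equivalent to $\tau$ is contractible. The same holds for lax monoidal functors.*
2. *If $T$ is admissible and lax symmetric monoidal, the space of symmetric monoidal transformations $\tau\to T$ is contractible. Such a transformation is an equivalence on the unit object.*

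*Proof.* The assignment $e(T)=\mathrm{colim}\,T(\mathbf 1)$ is a map of operads $\mathrm{Fun}(\mathcal V,\mathrm{Fil}\,\mathrm{Sp})\to\mathrm{Sp}$. We claim that, for admissible $T$ and any number $k\ge0$ of inputs, it induces an equivalence
$$\mathrm{Mul}(\tau,\dots,\tau;T)\xrightarrow{\ \simeq\ }\mathrm{Map}(\mathbb S,eT).\tag{4.1}$$

The left side consists of transformations between functors that preserve colimits in each variable. So it can be computed on generators. The end formula expresses it as the limit, over the twisted arrow category of pairs $a\le b$ in $(\mathbb N^m)^k$, of the spaces
$$\mathrm{Map}\big(\mathbb S(|b|),\,T(G_{a^1}\otimes\cdots\otimes G_{a^k})\big)=\Omega^\infty T(G_{a^1}\otimes\cdots\otimes G_{a^k})_{|b|}.$$
Since $|b|\ge|a|$, admissibility identifies this naturally with $\Omega^\infty\bigotimes_i\mathrm{colim}\,G_{a^i}$. Hence all maps in the diagram are equivalences. The indexing category is weakly contractible, so the limit is the value at $a=b=0$. This proves (4.1).

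Taking $T=\tau$, we see that $e$ identifies the full suboperad on $\tau$ with the full suboperad of $\mathrm{Sp}$ on $\mathbb S$. The unit map of a ring spectrum whose underlying spectrum is $\mathbb S$ is an equivalence, because a ring with additive group $\mathbb Z$ is generated by $1$. So the $E_1$- or $E_\infty$-algebras in this suboperad are exactly the initial ones. This proves (1).

By the end formula, a space of algebra maps $\tau\to T$ is naturally a limit of products of the spaces $\mathrm{Mul}(\tau,\dots,\tau;T)$. By (4.1), it is the space of algebra maps $\mathbb S\to eT$. This space is contractible, and its point is an equivalence. Both $\tau\mathbf 1$ and $T\mathbf 1$ are constant filtered objects, so (2) follows. ∎

In particular, the Eilenberg–Zilber structure of [KP] on $\mathrm{sk}:s\mathrm{Sp}\to\mathrm{Fil}\,\mathrm{Sp}$ is unique.

### 4.3. The Alexander–Whitney structure

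Put $D^\bullet=\mathrm{sk}\,\mathbb S[\Delta^\bullet]$. The next construction is a filtered form of prismatic subdivision; compare McClure and Smith [MS].

**Proposition 4.2.** *The object $D^\bullet$ lifts to a cosimplicial $E_1$-coalgebra in $\mathrm{Fil}\,\mathrm{Sp}$.*

*Proof.* Skeletal filtrations of finite CW complexes are fibrant and cofibrant in the projective model structure on filtered topological spaces. Their Day convolution is the skeletal filtration of the product CW structure. Taking suspension spectra therefore gives a symmetric monoidal functor from the topological category of finite CW complexes and cellular maps to $\mathrm{Fil}\,\mathrm{Sp}$. It sends $|\Delta^\bullet|$ to $D^\bullet$; see [HA, §4.1.7] and [KP, Appendices B and C]. So it suffices to give a cellular coaction of the little intervals operad on $|\Delta^\bullet|$.

Write $|\Delta^n|=\{0\le t_1\le\cdots\le t_n\le1\}$. The cosimplicial operators omit or repeat coordinates, or insert $0$ or $1$. So every continuous monotone self-map of $[0,1]$ fixing the endpoints acts coordinatewise on the cosimplicial space $|\Delta^\bullet|$.

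For a little interval $c:[0,1]\hookrightarrow[0,1]$, let $\phi_c$ equal $c^{-1}$ on the image of $c$, equal $0$ to its left, and equal $1$ to its right. Then $\phi_{cc'}=\phi_{c'}\phi_c$. Hence the maps
$$(\phi_{c_1},\dots,\phi_{c_k}):|\Delta^n|\longrightarrow|\Delta^n|^k,\qquad k\ge0,$$
define a continuous coaction, natural in $[n]$.

The open cell containing $t$ has dimension $d(t)=\#\big(\{t_1,\dots,t_n\}\cap(0,1)\big)$. The intervals $c_i$ have disjoint interiors, so $\sum_i d(\phi_{c_i}t)\le d(t)$. Thus the coaction is cellular. ∎

## 5. Proof of Theorem A

**Step 1: part (1) for spectra.** Let $\mathcal V$ be $s\mathrm{Sp}$ or $\mathrm{Fil}\,\mathrm{Sp}$. Apply the multiplicative Yoneda lemma to $\mathcal V^{op}$. It shows that $K^\bullet\mapsto\mathrm{map}(K^\bullet,-)$ is an anti-equivalence between cosimplicial $E_1$-coalgebras in $\mathcal V$ and levelwise corepresentable lax monoidal functors $\mathcal V\to s\mathrm{Sp}$.

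We have $\Gamma=\mathrm{map}(D^\bullet,-)$, so Proposition 4.2 makes $\Gamma$ lax monoidal. Proposition 4.1(1), applied to $\tau_{0,1}$, gives $\mathrm{sk}\,\Gamma\simeq\mathrm{id}$ as lax monoidal functors.

The lax monoidal endofunctors $\mathrm{id}$ and $\Gamma\,\mathrm{sk}$ of $s\mathrm{Sp}$ correspond to cosimplicial coalgebras $A^\bullet$ and $B^\bullet$. Both have underlying object $\mathbb S[\Delta^\bullet]$. Since $s\mathrm{Sp}$ is symmetric monoidal, its coalgebras have a tensor product whose unit is terminal [HA, 3.2.4.4 and 3.2.1.8]. This gives a span
$$A^\bullet\longleftarrow A^\bullet\otimes B^\bullet\longrightarrow B^\bullet .$$

We identify its underlying maps. Since $[0]$ is terminal in $\Delta$, the counit of $B^\bullet$ is the projection $\mathbb S[\Delta^\bullet]\to\mathbb S[\Delta^0]$ followed by the counit of $B^0$. The latter is an equivalence by the counit axiom, because $B^0\simeq\mathbf 1$ and $\pi_0\mathrm{End}(\mathbf 1)=\mathbb Z$. The same applies to $A^\bullet$. So, up to equivalence, the two maps are induced by the projections of $\Delta^\bullet\times\Delta^\bullet$.

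The span therefore gives transformations of lax monoidal functors $\mathrm{id}\to Q\leftarrow\Gamma\,\mathrm{sk}$ whose underlying maps are $q_1$ and $q_2$. Lemma 2.1 completes this case.

**Step 2: part (1) in general.** Choose the universe so that $\mathcal E$ is small. For $I=(\Delta^{op})^r\times\mathbb N^s$, the facts in §4.1 give a fully faithful map of operads
$$\mathrm{Fun}(I,\mathcal E)\hookrightarrow\mathrm{Fun}\big(I,\mathrm{Fun}(\mathcal E^{op},\mathrm{Sp})\big)\simeq\mathrm{Fun}(\mathcal E^{op},\mathcal V_{r,s}).\tag{5.1}$$
Lax monoidal functors between the $\mathcal V_{r,s}$, and their transformations, act on the right side by postcomposition.

The spectral Yoneda embedding is exact. The functors $\mathrm{sk}$, $Q$, $\mathrm{diag}$ and $\tau_{r,s}$ are computed in each degree by finite limits and colimits. So postcomposition with them preserves the images of (5.1) and restricts to the functors of the same names for $\mathcal E$. The same holds for $\Gamma$, since it is inverse to $\mathrm{sk}$.

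All the structure from Step 1 therefore restricts to $\mathcal E$. By Lemma 2.1, $q_1$ and $q_2$ are chain equivalences. This proves (1).

If $\mathcal E$ is symmetric monoidal, the same argument transfers the symmetric structures of Proposition 4.1. For $\mathrm{sk}$ this recovers the structure of [KP]. Indeed, theirs is a restriction functor followed by the operadic left adjoint of a restriction functor, computed by finite colimits. Both operations commute with (5.1).

**Step 3: parts (2) and (3).** Passing to left adjoints turns lax monoidal right adjoints into oplax monoidal functors. It is compatible with composition and reverses monoidal transformations [HHLN]. The left adjoints of $\mathrm{sk}$, $\Gamma$ and $Q$ are $\Gamma$, $\mathrm{sk}$ and $P$. The mates of the $q_i$ are the $p_i$. So (1) and Lemma 2.1 give (2).

Lax monoidal functors and their transformations act on $\mathcal O$-algebras, and oplax ones act on $\mathcal O$-coalgebras. The functors $\mathrm{sk}$ and $\Gamma$ preserve $W$ by definition, and $P$ and $Q$ do so by two-out-of-three. After localization, the transformations in (1) and (2) become equivalences. This proves (3). ∎

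**Corollary 5.1 (Eilenberg–Zilber theorem).** *The structure map*
$$\nabla:\mathrm{sk}X_1\circledast\cdots\circledast\mathrm{sk}X_n\longrightarrow\mathrm{sk}(X_1\otimes\cdots\otimes X_n)$$
*is a chain equivalence.*

*Proof.* Identify $s\mathcal E$ with $\mathrm{Fil}\,\mathcal E$. Let $\alpha$ and $\mu$ be the $n$-fold lax structure maps of $\Gamma$ and $Q$. The composite $\alpha\nabla$ is the structure map of $\mathrm{sk}\,\Gamma$, so it is an equivalence. The composite $\nabla\alpha$ is the structure map of $\Gamma\,\mathrm{sk}$, so
$$\mu\circ q_1^{\otimes n}\simeq q_1,\qquad \mu\circ q_2^{\otimes n}\simeq q_2\circ\nabla\alpha .$$
Simplicial homotopy equivalences are closed under pointwise tensor products. By Lemma 2.1, $\mu$ is therefore a chain equivalence, and so is $\nabla\alpha$. Hence $\nabla$ is a chain equivalence. ∎

## 6. Proof of Theorem B

### 6.1. Totalization

Let $\mathcal E$ be stable and symmetric monoidal. Put
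$$\mathrm{Tot}=\tau_{1,1}:s(\mathrm{Fil}\,\mathcal E)\to\mathrm{Fil}\,\mathcal E .$$
By Proposition 4.1 and Step 2 above, $\mathrm{Tot}$ is lax symmetric monoidal, and $\mathrm{Tot}\circ\mathrm{const}\simeq\mathrm{id}$ as lax symmetric monoidal functors. For bisimplicial $X_\bullet$ we have $\mathrm{Tot}(\mathrm{sk}X_\bullet)=\tau_{2,0}X_\bullet$. So we also obtain a symmetric monoidal transformation
$$\zeta:\mathrm{Tot}(\mathrm{sk}X_\bullet)\longrightarrow\mathrm{sk}(\mathrm{diag}X_\bullet).$$

**Lemma 6.1.** *The map $\zeta$ is a chain equivalence.*

*Proof.* By (5.1), it suffices to show that $\zeta$ is an $E^2$-isomorphism for bisimplicial spectra $X$. Let $K(X)$ be the mapping cone of the induced map of $E^1$-pages.

Suppose first that $X=\mathbb S[\Delta^p]\boxtimes\mathbb S[\Delta^q]$ is representable. The source and target of $\zeta$ are the cellular filtrations of the contractible complexes $|\Delta^p|\times|\Delta^q|$ and $|\Delta^p\times\Delta^q|$. So both functors send $X\to\mathbf 1$ to an $E^2$-isomorphism. Since $\zeta$ is an equivalence on $\mathbf 1$, the complex $K(X)$ is acyclic.

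For general $X$, choose a fibre sequence $X''\to X'\to X$ in which $X'$ is a sum of shifts of representables and $\pi_*X'\to\pi_*X$ is onto. The groups $E^1_{n,t}$ of the source and target of $\zeta$ are $\bigoplus_{p+q=n}N_pN_q\pi_tX$ and $N_n\,\mathrm{diag}\,\pi_tX$. Both are exact functors of $\pi_tX$. Hence
$$0\to K(X'')\to K(X')\to K(X)\to0$$
is exact, and $H_nK(X)\cong H_{n-1}K(X'')$. These complexes vanish in negative degrees, so induction on $n$ proves the lemma. ∎

The diagonal of bisimplicial abelian groups preserves levelwise weak equivalences in either direction. Applying $[Z,-]$ and Lemma 6.1 gives the following fact.

$(*)$ *The functors $\mathrm{diag}\circ\Gamma$ and $\mathrm{Tot}$ send levelwise chain equivalences, and augmentations of split simplicial objects, to chain equivalences.*

### 6.2. Condition (3) implies (1)

We prove this for any presentably symmetric monoidal stable $\mathcal E$ in which the integers $|\Sigma_\theta|$ are invertible, and for any class of weak equivalences. The argument uses a bar construction, in the spirit of [Ma].

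On $\mathcal O$-algebras, $\mathrm{sk}$ is accessible and preserves limits, so it has a left adjoint $L$. This adjoint sends the free algebra on $\mathrm{sk}X$ to the free algebra on $X$. On a free algebra, the unit of the adjunction is therefore the sum, over $n$ and over orbit representatives $\theta\in\pi_0\mathcal O(n)$, of the maps
$$\big(\mathcal O(n)_{\theta+}\otimes(\mathrm{sk}X)^{\circledast n}\big)_{h\Sigma_\theta}\longrightarrow\big(\mathcal O(n)_{\theta+}\otimes\mathrm{sk}(X^{\otimes n})\big)_{h\Sigma_\theta}$$
induced by $\nabla$. Here $\mathcal O(n)_\theta$ is the component of $\theta$.

As $|\Sigma_\theta|$ is invertible, the transfer exhibits this map as a retract of $\mathcal O(n)_{\theta+}\otimes\nabla$. By their description as chain homotopy equivalences, chain equivalences are closed under sums, retracts, and tensoring with a spectrum. Corollary 5.1 now shows that the unit is a chain equivalence on free algebras.

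For a filtered algebra $A$, let $A_\bullet\to A$ be its canonical simplicial resolution by free algebras. It is split on underlying objects. Define the simplicial algebra $\Lambda A=\mathrm{diag}(LA_\bullet)$. There are natural maps of filtered algebras
$$A\longleftarrow\mathrm{Tot}\,A_\bullet\longrightarrow\mathrm{Tot}(\mathrm{sk}\,LA_\bullet)\xrightarrow{\ \zeta\ }\mathrm{sk}\,\Lambda A .$$
All three are chain equivalences, by $(*)$ and Lemma 6.1. In particular, $\Lambda$ preserves $W$.

Now let $X$ be a simplicial algebra and put $A=\mathrm{sk}X$. The maps $LA_\bullet\to LA\to X$ give a natural algebra map $\Lambda\,\mathrm{sk}X\to X$. By the triangle identity, the composite of underlying maps
$$\mathrm{diag}(\Gamma A_\bullet)\longrightarrow\mathrm{diag}(LA_\bullet)\longrightarrow X$$
is induced by the split augmentation $A_\bullet\to A$. By $(*)$, the first map and the composite are chain equivalences. So the second map is one too. Thus $\Lambda$ is inverse to $\mathrm{sk}$ after localization.

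### 6.3. Condition (2) implies (3)

Clearly (1) implies (2). Assume (2) and fix $\theta\in\pi_0\mathcal O(n)$.

For a filtered $\mathcal O$-algebra $F$, put $H_*(F)=E^2_{*,0}(F)$, where $E^1_{s,0}=\pi_s\mathrm{gr}_sF$. The pairing of spectral sequences makes $\theta$ a natural $n$-linear operation on $H_*(F)$. The following property is therefore invariant under $E^2$-isomorphisms of algebras:
$$\theta(x,\dots,x)\in|\Sigma_\theta|\cdot H_{2n}(F)\quad\text{for all }x\in H_2(F).\tag{6.1}$$

*Every skeletal filtration satisfies (6.1).* This is the classical divided power argument. Let $X$ be a simplicial $\mathcal O$-algebra. Regard it as an algebra in spectra; this is compatible with $\mathrm{sk}$, by evaluating (5.1) at the unit. The algebra maps $X\leftarrow\tau_{\ge0}X\to\pi_0X$ induce isomorphisms on $H_*$. So we may assume that $X$ is a simplicial $\pi_0\mathcal O$-algebra in abelian groups.

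Represent $x\in\pi_2X$ by a map from $Y=\tilde{\mathbb Z}[\Delta^2/\partial\Delta^2]$. By naturality, $\theta(x,\dots,x)$ is in the image of $\pi_{2n}(Y^{\otimes n})\cong\mathbb Z$ under a map that factors through the coinvariants $(Y^{\otimes n})_{\Sigma_\theta}$.

A generator of $\pi_{2n}(Y^{\otimes n})$ is the signed sum of the $(2,\dots,2)$-shuffles. The group $\Sigma_\theta$ permutes these freely and preserves their signs. So the image of the generator in the normalized complex of $(Y^{\otimes n})_{\Sigma_\theta}$ is $|\Sigma_\theta|$ times a chain. That complex is the reduced chain complex of a simplicial set, hence torsion-free, so this chain is a cycle. This proves (6.1).

*Application to a free algebra.* By (2), every filtered algebra satisfies (6.1). Take the free algebra on $\Sigma^2R\otimes\mathbb S(2)$:
$$F=\bigoplus_m R\otimes M_m\otimes\mathbb S(2m),\qquad M_m=(\mathcal O(m)_+\wedge S^{2m})_{h\Sigma_m}.$$
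Then $H_{2n}(F)=\pi_{2n}(R\otimes M_n)$. The spectrum $M_n$ is the Thom spectrum of a complex vector bundle of rank $n$. If $x$ is the generator, then $\theta(x,\dots,x)$ is the inclusion of the fibre at $\theta$. The Thom class $M_n\to\Sigma^{2n}MU$ sends it to $1$. Hence $|\Sigma_\theta|$ is invertible in $\pi_0(R\otimes MU)$.

Let $M=\mathbb S/|\Sigma_\theta|$. The ring spectrum $R\otimes\mathrm{End}(M)$ has zero $MU$-homology. By the nilpotence theorem [DHS], the kernel of the $MU$-Hurewicz map of a ring spectrum consists of nilpotent elements. So this ring spectrum is zero, and its module $R\otimes M$ is zero. Thus $|\Sigma_\theta|$ is invertible in $\pi_0R$. ∎

## 7. Proof of Theorem D

A non-counital *$A_\infty$-coalgebra* is a graded vector space $C$ together with a continuous square-zero derivation $d$ of degree $-1$ on
$$\widehat\Omega C=\prod_{n\ge1}(s^{-1}C)^{\otimes n}.$$
Strict dg coalgebras are those for which $d$ has only linear and quadratic terms on generators. An *∞-morphism* is a continuous dg algebra map $\widehat\Omega C\to\widehat\Omega C'$. It is *strict* if it is induced by a linear map. The homology of $C$ is taken with respect to the linear part $d_1$ of $d$.

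We use [PRY1, Theorem A]: *non-counital $A_\infty$-coalgebras and strict morphisms, localized at the quasi-isomorphisms, present the ∞-category of non-counital $E_1$-coalgebras in the derived category $\mathcal D(\Bbbk)$.*

The next lemma is standard. We include a proof because no finiteness is assumed.

**Lemma 7.1.** *For a strict quasi-isomorphism $j:C\to C'$, there is an ∞-morphism from $C'$ to $C$ that induces $H_*(j)^{-1}$.*

*Proof.* Let $K$ be the acyclic complex freely generated by the graded vector space $s^{-1}C'$. Let $\Omega'$ be the completed tensor algebra on $s^{-1}C\oplus K$, with differential extending those of $\widehat\Omega C$ and $K$. Then $j$ and the inclusion of generators of $\widehat\Omega C'$ define a dg algebra map $\phi:\Omega'\to\widehat\Omega C'$. Its linear part $\phi_1$ is a surjective quasi-isomorphism. It has an evident continuous section $\sigma$ as a map of graded algebras.

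Suppose that $d\sigma-\sigma d$ sends generators to series of words of length at least $n$. Its length $n$ component anticommutes with $d_1$ and takes values in the acyclic complex $\ker(\phi_1^{\otimes n})$. So it equals $d_1h-hd_1$ for some $h$ with values in that kernel.

Replace $\sigma$ on generators by $\sigma-h+\sigma\phi h$. This is again a section. Since $\phi h$ involves only words of length greater than $n$, the new error has length at least $n+1$.

These corrections converge to a dg section. Compose it with the projection $\Omega'\to\widehat\Omega C$ that kills $K$. ∎

### The counterexample

For $n\ge2$, let $V_n$ have basis $x_{n,1},\dots,x_{n,n^2}$. Put
$$V=\bigoplus_{n\ge2}V_n,\qquad f_n=\sum_{j=1}^{n^2}x_{n,j}^{\otimes n},\qquad f=\sum_{n\ge2}f_n .$$
Define $\bar C$ by letting $\widehat\Omega\bar C$ have generators $V$ in degree $0$ and $w$ in degree $1$, with $dV=0$ and $dw=f$. Then $H_1\bar C=V$ and $H_2\bar C=\Bbbk$, and there is no other homology.

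**Proposition 7.2.** *Every ∞-morphism from a strict, not necessarily counital, dg coalgebra $B$ to $\bar C$ is zero on $H_2$.*

*Proof.* Suppose $\psi:\widehat\Omega B\to\widehat\Omega\bar C$ is nonzero on $H_2$. Then there is $y\in s^{-1}B$ with $d_1y=0$ and
$$\psi(y)=w+(\text{words of length at least }2).$$
Since $B$ is strict, $dy$ is a *finite* sum of products of two generators. Hence, for some integer $r$,
$$d\psi(y)=\sum_{t=1}^r g_th_t .$$
The algebra $\widehat\Omega\bar C$ is non-negatively graded, so we may take $g_t,h_t\in\prod_{i\ge1}V^{\otimes i}$.

Fix $n\ge\max(r,2)$. In this equation, set all variables outside $V_n$ to zero and take the component of length $n$. The longer words in $\psi(y)$ contribute only in lengths greater than $n$. We obtain
$$f_n=\sum_{t=1}^r\sum_{i=1}^{n-1}g_{t,i}\otimes h_{t,n-i},\qquad g_{t,i},\,h_{t,i}\in V_n^{\otimes i}.\tag{7.1}$$

We rule out (7.1) by the diagonal rank argument of Tao and Naslund [Na]. Identify $V_n^*$ with $\Bbbk^{n^2}$. A subspace of dimension $\ell$ projects isomorphically onto some $\ell$ coordinates, so it contains a vector with at least $\ell$ nonzero coordinates. We can therefore choose $\lambda_1,\dots,\lambda_{n-1}\in V_n^*$ successively, with decreasing supports, so that
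$$(\lambda_1\otimes\cdots\otimes\lambda_i)(g_{t,i})=0\ \text{ for all }t,\qquad|\mathrm{supp}\,\lambda_i|\ge n^2-ir .$$
Indeed, step $i$ imposes $r$ linear conditions on vectors supported in the previous support.

Since $n^2>(n-1)r$, there is an index $j\in\mathrm{supp}\,\lambda_{n-1}$. Let $\lambda_n$ be the $j$-th coordinate functional. Then $\lambda_1\otimes\cdots\otimes\lambda_n$ annihilates the right side of (7.1). Its value on $f_n$ is $\prod_{i<n}\lambda_i(x_{n,j})\ne0$, a contradiction. ∎

### The functor is not essentially surjective

Let $C=\Bbbk\oplus\bar C$ be the $E_1$-coalgebra obtained by adjoining a counit. The projection $C\to\bar C$ is a map of non-counital $E_1$-coalgebras and an isomorphism on $H_2$.

Suppose $C$ were equivalent to a strict dg coalgebra $B$, possibly unbounded. By [PRY1, Theorem A], the map $B\simeq C\to\bar C$ would be represented by a zigzag of strict morphisms of $A_\infty$-coalgebras whose backward arrows are quasi-isomorphisms. Lemma 7.1 would turn this zigzag into an ∞-morphism from $B$ to $\bar C$ that is nonzero on $H_2$. This contradicts Proposition 7.2.

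### The functor is not full

Define $\bar E$ like $\bar C$, but with an additional generator $z$ of degree $0$ and with $dw=f-z$. The inclusion of the trivial coalgebra $V[1]$ into $\bar E$ is a strict quasi-isomorphism. The generator $z$ gives a short exact sequence of strict morphisms
$$0\to\Bbbk[1]\to\bar E\to\bar C\to0 .$$
Colimits of $E_1$-coalgebras are computed on underlying objects. After adjoining counits, we therefore obtain a map of $E_1$-coalgebras
$$\gamma:C_*(S^1)\longrightarrow\Bbbk\oplus\bar E\simeq C_*\Big(\bigvee_{\mathbb N}S^1\Big)$$
whose pushout along the counit $C_*(S^1)\to\Bbbk$ is $C$.

Strict dg coalgebras, connective or unbounded, have a model structure whose cofibrations are the injections [GG, HKRS]. If $\gamma$ came from the strict homotopy category, it could be represented by an injection $C_*(S^1)\to B$ into a strict coalgebra weakly equivalent to the target. The strict pushout $B\sqcup_{C_*(S^1)}\Bbbk$ would then be a strict model of $C$, which does not exist.

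This proves Theorem D for both categories of chain complexes. The Alexander–Whitney map is a quasi-isomorphism, so $N$ intertwines the comparison functors for simplicial and connective dg coalgebras. The simplicial case now follows from Theorem C. ∎
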